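\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mob}{\operatorname{mob}}

\begin{document}
\title[Metabelian representations via Laurent polynomials]{Metabelian SL$(n,\CC)$ representations of knot groups via Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Boden and Friedl that classifies and counts the irreducible metabelian $\SL(n,\CC)$ representations of a knot group. Each character of the commutator subgroup makes the knot group act on $\CC[x^{\pm1}]$, and the invariant subspaces are the ideals generated by polynomials in $x^d$, where $d$ is the period of the character under the meridian. The classification then amounts to factoring a polynomial in one variable.
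\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $K\subset S^3$ be a knot with exterior $X_K$, meridian $\mu$ and longitude $\la$, and write $\pi=\pi_1(X_K)$. All knot groups have the same abelian representations, so to tell knots apart one must go at least one step further down the derived series. A representation of $\pi$ is \emph{metabelian} if it maps the commutator subgroup $\pi'$ to an abelian group. It has long been known that such representations are related to the $n$--fold cyclic branched covers $L_n$ of $K$, see for instance \cite{Ha79}. In rank two one has the following result.

\begin{theorem}[Nagasato \cite{Na07}]\label{thm:na}
Up to conjugation, $\pi$ has exactly $\frac12(|\Delta_K(-1)|-1)$ irreducible metabelian $\SL(2,\CC)$ representations. In each of them $\mu$ has trace $0$ and $\la$ has trace $2$.
\end{theorem}

The same number appears in earlier work of Klassen \cite{Kl91} and Lin \cite{Li01} on $SU(2)$. Friedl \cite[Proposition~4.1]{Fr04} classified the irreducible metabelian unitary representations of every rank, and Boden and Friedl then removed the assumption of unitarity. The purpose of this paper is to give a simpler proof of their main result.

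\begin{theorem}[{Boden--Friedl \cite[Theorem~1.2]{BF08}}]\label{mainthm}
Let $K\subset S^3$ be a knot and let $n\geq1$.
\begin{enumerate}
\item[(i)] Every irreducible metabelian representation $\pi\to\SL(n,\CC)$ has a conjugate $\al$ with $\al(\la)=I$ and
$$\al(\mu)=\begin{pmatrix}0&\dots&0&(-1)^{n+1}\\ 1&\dots&0&0\\ \vdots&\ddots&&\vdots\\ 0&\dots&1&0\end{pmatrix}.$$
Thus $\tr\al(\la)=n$, and $\tr\al(\mu)=0$ if $n\geq2$.
\item[(ii)] If $H_1(L_n)$ is finite, these representations fall into finitely many conjugacy classes. The number of classes is $\frac1n$ times the number of homomorphisms $H_1(L_n)\to S^1$ that do not factor through $H_1(L_n)\to H_1(L_\ell)$ for any proper divisor $\ell$ of $n$.
\item[(iii)] If $H_1(L_n)$ is finite, each of these representations is conjugate to a unitary one.
\end{enumerate}
\end{theorem}

We have made explicit two conventions that are tacit in \cite{BF08}: the divisors in (ii) are proper, and the trace of the meridian vanishes only for $n\geq2$. The closed form of the count also follows at once. We write $\mob$ for the M\"obius function.

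\begin{corollary}[{\cite[Theorem~3.7]{BF08}}]\label{cor:count}
If $H_1(L_n)$ is finite, the number of conjugacy classes in Theorem~\ref{mainthm}~(ii) is
$$\frac1n\sum_{k\mid n}\mob(k)\,|H_1(L_{n/k})|.$$
\end{corollary}

For $n=2$ this is Nagasato's number, since $|H_1(L_2)|=|\Delta_K(-1)|$.

The proofs in \cite{Fr04,BF08}, on which the sequels \cite{BF11,BF14} rely, follow the pattern of Clifford's theory \cite{Cl37}. One shows that the weight spaces of $\pi'$ are independent, that the meridian permutes them in a finite cycle, and, by choosing an eigenvector for the return map, that they are lines. A separate argument decides which of the resulting models are irreducible. The passage to Theorem~\ref{mainthm} in \cite{BF08} goes through the Alexander module $H$. It uses the invertibility of $t-1$ on $H$, a B\'ezout identity for the polynomials $t^n-1$, and the quoted isomorphism $H/(t^n-1)\cong H_1(L_n)$.

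Here the analysis of weight spaces is replaced by one observation, Lemma~\ref{lem:ideal}. We let $\pi$ act on $\CC[x^{\pm1}]$ with $\mu$ acting as multiplication by $x$. An invariant subspace is then a principal ideal, and a comparison of degrees identifies its generator. This shows both that the models are irreducible and that there are no others. Neither Schur's lemma nor the Alexander module is needed. The only topological input is $H_1(X_K)\cong\ZZ$, a Seifert surface and van Kampen's theorem, so the proof applies unchanged to knots in integral homology spheres.

The representation on $\CC[x^{\pm1}]$ is not new: it is the one induced from a character of $\pi'$. Its unitary completion was studied, for semidirect products of an abelian group with $\ZZ$, by Dutkay and Jorgensen \cite[Section~7]{DJ08} and by Jorgensen and Tian \cite[Section~3]{JT15}. The latter paper contains the commuting shift that gives the easy half of Lemma~\ref{lem:ideal}. Obtaining simple modules as quotients of an induced one, with a polynomial as parameter on a finite orbit, is also a familiar method for generalized Weyl algebras, see \cite{DGO96}. Our contribution is to reduce Theorem~\ref{mainthm} to an elementary instance of this method. No result of the papers cited above is used in the proof.

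\section{Metabelian representations into $\GL(n,\CC)$}

\subsection{Preliminaries}

Since $\pi/\pi'\cong\ZZ$ is generated by $\mu$, we have $\pi=\langle\mu\rangle\ltimes\pi'$. By a \emph{character} we mean a homomorphism $\chi:\pi'\to\CC^*$. For $i\in\ZZ$ put
$$\chi_i(h)=\chi(\mu^{-i}h\mu^i),\qquad h\in\pi'.$$
This defines an action of $\ZZ$ on the set of characters. The stabilizer of $\chi$ is $d\ZZ$ for a unique $d\geq0$, which we call the \emph{period} of $\chi$. Thus $\chi_i=\chi$ if and only if $i\in d\ZZ$.

Recall that a nonzero ideal of $\CC[x^{\pm1}]$ is generated by the monic polynomial $p\in\CC[x]$ of least degree that it contains. We call $p$ \emph{the generator} of the ideal. It satisfies $p(0)\neq0$, and the quotient by $(p)$ has basis $1,x,\dots,x^{\deg p-1}$.

\subsection{An action on Laurent polynomials}

Given a character $\chi$, let $R_\chi$ be the vector space $\CC[x^{\pm1}]$ with
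$$\mu\cdot x^i=x^{i+1},\qquad h\cdot x^i=\chi_i(h)\,x^i\quad(h\in\pi').$$
This is an action of $\langle\mu\rangle\ltimes\pi'$, because $h\mu$ and $\mu(\mu^{-1}h\mu)$ both send $x^i$ to $\chi_{i+1}(h)x^{i+1}$. It is clear from the formulas that for every $k\in\ZZ$,
\begin{equation}\label{eq:shift}
\text{multiplication by $x^k$ is a $\pi$--isomorphism $R_{\chi_k}\to R_\chi$.}
\end{equation}

\begin{lemma}\label{lem:ideal}
If $\chi$ has period $d$, then the nonzero invariant subspaces of $R_\chi$ are the ideals whose generator lies in $\CC[x^d]$. (For $d=0$, read $\CC[x^0]=\CC$.)
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, multiplication by any $p\in\CC[x^d]$ commutes with $\pi$, so its image $(p)$ is invariant. Conversely, a nonzero invariant subspace is stable under $\mu^{\pm1}$, so it is an ideal. Let $p=\sum a_ix^i$ be its generator. For $h\in\pi'$ the polynomial
$$x^{-1}\big(h\cdot p-\chi(h)p\big)=\sum_{i\geq1}a_i\big(\chi_i(h)-\chi(h)\big)x^{i-1}$$
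lies in the ideal and has smaller degree than $p$, so it is zero. Hence $\chi_i=\chi$ whenever $a_i\neq0$, which says that $p\in\CC[x^d]$.
\end{proof}

\subsection{Irreducible $\GL(n,\CC)$ representations}

For $\chi$ of period $n\geq1$ and $z\in\CC^*$, let $\al_{\chi,z}$ be the representation of $\pi$ on $R_\chi/(x^n-z)$. In the basis $1,x,\dots,x^{n-1}$ it is given by
\begin{equation}\label{eq:model}
\mu\mapsto\begin{pmatrix}0&\dots&0&z\\ 1&\dots&0&0\\ \vdots&\ddots&&\vdots\\ 0&\dots&1&0\end{pmatrix},\qquad
h\mapsto\diag\big(\chi_0(h),\dots,\chi_{n-1}(h)\big).
\end{equation}
In particular it is metabelian. These are the models of \cite[Section~2]{BF08}, and the next result is the classification found there.

\begin{theorem}\label{thm:gl}
Let $n\geq 1$, let $\chi,\psi$ have period $n$, and let $z,w\in\CC^*$.
\begin{enumerate}
\item[(i)] The representation $\al_{\chi,z}$ is irreducible.
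\item[(ii)] Up to conjugation, every irreducible metabelian representation $\al:\pi\to\GL(n,\CC)$ is of this form.
\item[(iii)] The representations $\al_{\psi,w}$ and $\al_{\chi,z}$ are conjugate if and only if $w=z$ and $\psi\in\{\chi_0,\dots,\chi_{n-1}\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:ideal}, every nonzero invariant subspace of $R_\chi$ has codimension divisible by $n$. So none lies strictly between $(x^n-z)$ and $R_\chi$.

(ii) The commuting matrices $\al(h)$, $h\in\pi'$, have a common eigenvector $v$, say $\al(h)v=\theta(h)v$. Let $d$ be the period of the character $\theta$. The linear map
$$R_\theta\to\CC^n,\qquad x^i\mapsto\al(\mu^i)v,$$
is equivariant because $h\mu^i=\mu^i(\mu^{-i}h\mu^i)$, and it is onto because $\al$ is irreducible. By Lemma~\ref{lem:ideal} its kernel is $(p)$, where $p\in\CC[x^d]$ has degree $n$ and $p(0)\neq0$. Hence $d\geq1$, and $p$ has a factor $x^d-c$ with $c\in\CC^*$. The proper invariant subspace $(x^d-c)$ contains the kernel, so by irreducibility it equals the kernel. Therefore $d=n$ and $\al$ is conjugate to $\al_{\theta,c}$.

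(iii) If $\psi=\chi_k$, the isomorphism \eqref{eq:shift} preserves $(x^n-z)$, so $\al_{\psi,z}$ is conjugate to $\al_{\chi,z}$. Conversely, suppose $\al_{\psi,w}$ is conjugate to $\al_{\chi,z}$. They send $\mu^n$ to $wI$ and $zI$, so $w=z$. Moreover there is a vector $v\neq0$ with $\al_{\chi,z}(h)v=\psi(h)v$ for all $h\in\pi'$. Looking at a nonzero coordinate of $v$ in \eqref{eq:model} gives $\psi=\chi_k$ for some $0\leq k<n$.
\end{proof}

\section{Metabelian representations into $\SL(n,\CC)$}

\subsection{Characters and branched covers}

The next lemma is the dual form of the classical description of $H_1(L_\ell)$. We include its proof.

\begin{lemma}\label{lem:cover}
For $\ell\geq1$ there is an epimorphism $q_\ell:\pi'\to H_1(L_\ell)$ such that a character $\chi$ factors through $q_\ell$ if and only if $\chi_\ell=\chi$. If $\ell\mid n$, then $q_\ell$ is $q_n$ followed by the natural map $H_1(L_n)\to H_1(L_\ell)$.
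\end{lemma}

\begin{proof}
The $\ell$--fold cyclic cover of $X_K$ has fundamental group $G_\ell=\langle\mu^\ell\rangle\ltimes\pi'$. Filling in a solid torus to obtain $L_\ell$ kills $\mu^\ell$, so by van Kampen's theorem $H_1(L_\ell)$ is the abelianization of $G_\ell/\langle\!\langle\mu^\ell\rangle\!\rangle$. The quotient map restricts to an epimorphism $q_\ell$ on $\pi'$. A character factors through $q_\ell$ exactly when it extends to a homomorphism $G_\ell\to\CC^*$ with $\mu^\ell\mapsto1$, that is, exactly when it is invariant under conjugation by $\mu^\ell$. Finally, the map $L_n\to L_\ell$ induces the inclusion $G_n\subset G_\ell$, which is the identity on $\pi'$.
\end{proof}

\subsection{Proofs of Theorem \ref{mainthm} and Corollary \ref{cor:count}}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The determinant of any representation is trivial on $\pi'$, and $\det\al_{\chi,z}(\mu)=(-1)^{n+1}z$. So $\al_{\chi,z}$ takes values in $\SL(n,\CC)$ exactly when $z=(-1)^{n+1}$, and in that case we denote it by $\al_\chi$. Conjugacy under $\GL(n,\CC)$ and under $\SL(n,\CC)$ agree, as a conjugating matrix can be rescaled. Theorem~\ref{thm:gl} therefore says that
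\begin{equation}\label{eq:nto1}
\parbox{0.82\textwidth}{$\chi\mapsto[\al_\chi]$ is an $n$--to--one map from the characters of period $n$ onto the conjugacy classes of irreducible metabelian $\SL(n,\CC)$ representations.}
\end{equation}

(i) The matrix $\al_\chi(\mu)$ is given by \eqref{eq:model}. The longitude bounds a Seifert surface $F$, so it is a product of commutators of loops on $F$. These loops can be pushed off $F$, so they have linking number zero with $K$ and lie in $\pi'$. As $\al_\chi(\pi')$ is abelian, $\al_\chi(\la)=I$.

(ii) A character has period $n$ if and only if $\chi_n=\chi$ and $\chi_\ell\neq\chi$ for all proper divisors $\ell$ of $n$. By Lemma~\ref{lem:cover}, such characters correspond bijectively to the homomorphisms $H_1(L_n)\to\CC^*$ that factor through no $H_1(L_\ell)$ with $\ell$ a proper divisor of $n$. If $H_1(L_n)$ is finite, there are finitely many of these and they take values in $S^1$. Now apply \eqref{eq:nto1}.

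(iii) We have just seen that if $H_1(L_n)$ is finite, then every $\chi$ of period $n$ takes values in $S^1$. The matrices \eqref{eq:model} of $\al_\chi$ are then unitary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Let $N_d$ be the number of conjugacy classes in rank $d$, and let $\ell\mid n$. By Lemma~\ref{lem:cover}, the group $H_1(L_\ell)$ is a quotient of $H_1(L_n)$, hence finite, and exactly $|H_1(L_\ell)|$ characters have period dividing $\ell$. Sorting them by period and using \eqref{eq:nto1} gives $|H_1(L_\ell)|=\sum_{d\mid\ell}dN_d$. M\"obius inversion yields the formula for $N_n$.
\end{proof}

\end{document}
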